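\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Wreath Products and Deformable States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadarlat, Pennig and Schneider proved that generalized wreath products of countable amenable connective groups are connective. We give a short proof which starts from the definition of connectivity. It combines a characterization of connective amenable groups by positive definite functions with an explicit formula for null-homotopic approximate representations of a wreath product. Apart from elementary $C^*$-algebra theory, it uses only the basic properties of amenable groups and the Choi--Effros lifting theorem.
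\end{abstract}

\maketitle

\section{Introduction}

Connes and Higson \cite{CH} built E-theory out of asymptotic morphisms, that is, families of maps between $C^*$-algebras which become multiplicative in the limit. Their construction passes to suspensions. Dadarlat and Loring \cite{DL} found that this step can be omitted for a separable algebra $A$ exactly when the homotopy classes of asymptotic morphisms from $A$ to $A\otimes\K$ form a group. For nuclear algebras, Dadarlat and Pennig \cite{DP1} turned this condition into a concrete one, now called \emph{connectivity}. It asks for an asymptotically faithful sequence of approximate representations, each of which can be contracted to zero, see Definition~\ref{def:connective}. A countable group is called connective when its augmentation ideal is.

It is natural to ask which amenable groups have this property. Torsion free nilpotent groups do \cite{DP1}, whereas the Hantzsche--Wendt group is torsion free and does not \cite{DP2}. Many examples, among them the free solvable groups, come from a theorem of Dadarlat, Pennig and Schneider \cite[Thm.~3.2]{DPS}: if $G$ and $H$ are countable amenable connective groups and $J$ is a countable $H$-set, then $G\wr_J H$ is connective.

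The proof in \cite{DPS} has three steps. The first shows that, for an exact connective algebra, the contraction can be made to start at any prescribed essential representation. This rests on Voiculescu's theorem, on absorption results for approximate representations, and on an approximation theorem for exact quasidiagonal algebras. The second step carries the contraction to an infinite tensor product and then to a crossed product. The third invokes the permanence of connectivity under split extensions \cite[Thm.~3.3(d)]{DP1}. Later, Gabe \cite{Gabe} proved that a separable exact algebra is connective if and only if its primitive spectrum has no nonempty compact open subset, and that it then embeds in the cone over $\mathcal{O}_2$. His result can take the place of the first and third steps, but it depends on the ideal-related $\mathcal{O}_2$-embedding theorem.

In this paper we prove the wreath product theorem, Theorem~\ref{thm:main} below, without any of these tools. Instead of prescribing the representation at which a contraction starts, we prescribe a single matrix coefficient. By the Hahn--Banach theorem, every state of a connective group occurs as a limit of such coefficients (Proposition~\ref{prop:criterion}). We apply this to the characteristic function of the stabilizer of a point $i\in J$. The translates of the resulting vector span almost orthogonal lines, which $H$ almost permutes as it permutes the orbit of $i$. We put a copy of $G$ on each line, contract these copies, and then contract $H$. Products of the coefficients obtained in this way converge to the canonical trace of $G\wr_J H$, and for an amenable group this is enough.

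Several ingredients have precedents. Tensor products are used to pass from faithfulness on an amenable group to faithfulness on its $C^*$-algebra in the characterization of quasidiagonality by Carri\'on, Dadarlat and Eckhardt \cite[Thm.~2.8]{CDE}. Asymptotic injectivity is tested with a faithful conditional expectation in \cite[Sec.~4]{DPS}, and the idea of contracting the copies of $G$ while $H$ stays fixed comes from \cite[Prop.~3.1]{DPS}. The formula in Lemma~\ref{lem:corners} is the classical imprimitive representation of a wreath product. Placing copies of $G$ along approximate orbits also underlies the metric approximations of Hayes and Sale \cite{HS}.

\section{Preliminaries}

All groups are countable and discrete, with neutral element $e$. The characteristic function of a set $K$ is denoted by $\one_K$, and $\delta_e=\one_{\{e\}}$. We identify the states of the full group $C^*$-algebra $C^*(\Gamma)$ with the normalized positive definite functions on $\Gamma$. Weak$^*$ convergence of states is then pointwise convergence on $\Gamma$. The augmentation ideal $I(\Gamma)$ is the kernel of the trivial representation $\iota\colon C^*(\Gamma)\to\C$. It is the closed linear span of the elements $g-1$, $g\in\Gamma$.

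Fix a separable infinite dimensional Hilbert space $\Hs$, and identify $\Hs\oplus\Hs$ and $\Hs\otimes\Hs$ with $\Hs$ when convenient. Let $B=C([0,1],L(\Hs))$ be the algebra of norm continuous paths $b=(b^{(t)})_{t\in[0,1]}$ of bounded operators, and let $CL(\Hs)$ be the ideal of paths with $b^{(1)}=0$. For a $C^*$-algebra $A$ we put $A_\infty=\prod_n A/\bigoplus_n A$ and write $[a_n]$ for the class of a bounded sequence. Thus $CL(\Hs)_\infty$ is a proper closed ideal of $B_\infty$. As usual, cpc and ucp stand for completely positive contractive and unital completely positive.

\begin{definition}[{\cite[Def.~2.1]{DPS}}]\label{def:connective}
A separable $C^*$-algebra $A$ is \emph{connective} if some injective $*$-homomorphism $A\to CL(\Hs)_\infty$ admits a cpc lift $A\to\prod_n CL(\Hs)$. A group $\Gamma$ is \emph{connective} if $I(\Gamma)$ is.
\end{definition}

We will use two classical results.
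\begin{itemize}
\item[(A)] If $\Gamma$ is amenable, then $C^*(\Gamma)=C^*_r(\Gamma)$ and this algebra is nuclear \cite[Thm.~2.6.8]{BO}. In particular, the state $\delta_e$ is faithful on $C^*(\Gamma)$ and the ideal $I(\Gamma)$ is nuclear.
\item[(B)] Every $*$-homomorphism from a separable nuclear $C^*$-algebra to a quotient $C^*$-algebra $E/N$ has a cpc lift to $E$ \cite{CE}.
\end{itemize}

\begin{definition}\label{def:deformable}
A \emph{deformation} of a group $\Gamma$ is a sequence of maps $\varphi_n\colon\Gamma\to U(B)$ such that, for all $g,h\in\Gamma$,
\[
\varphi_n^{(1)}(g)=1\quad\text{for every }n,\qquad \lim_{n\to\infty}\|\varphi_n(gh)-\varphi_n(g)\varphi_n(h)\|=0 .
\]
A function $\omega\colon\Gamma\to\C$ is \emph{deformable} if there are a deformation $\{\varphi_n\}_n$ and unit vectors $\xi_n\in\Hs$ such that
\[
\omega(g)=\lim_{n\to\infty}\langle\varphi_n^{(0)}(g)\xi_n,\xi_n\rangle,\qquad g\in\Gamma .
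\]
In this case we say that $(\varphi_n,\xi_n)$ \emph{realizes} $\omega$. The set of deformable functions is denoted by $\D(\Gamma)$.
\end{definition}

Suppose that $(\varphi_n,\xi_n)$ realizes $\omega$. The group homomorphism $g\mapsto[\varphi_n(g)]$ extends to a unital $*$-homomorphism $\Phi\colon C^*(\Gamma)\to B_\infty$. Taking limits along a free ultrafilter on $\N$, we define a state of $B_\infty$ by $\rho([b_n])=\lim\langle b_n^{(0)}\xi_n,\xi_n\rangle$. Then
\begin{equation}\label{eq:state}
\omega=\rho\circ\Phi .
\end{equation}
In particular, every deformable function is a state.

\begin{lemma}\label{lem:closure}
The set $\D(\Gamma)$ is closed under convex combinations, pointwise products and pointwise limits. If $q\colon\Gamma'\to\Gamma$ is a homomorphism and $\omega\in\D(\Gamma)$, then $\omega\circ q\in\D(\Gamma')$.
\end{lemma}

\begin{proof}
Let $(\varphi_n,\xi_n)$ and $(\psi_n,\eta_n)$ realize $\omega$ and $\omega'$, and let $s\in[0,1]$. Then $s\omega+(1-s)\omega'$, $\omega\omega'$ and $\omega\circ q$ are realized respectively by
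\[
(\varphi_n\oplus\psi_n,\ \sqrt{s}\,\xi_n\oplus\sqrt{1-s}\,\eta_n),\qquad
(\varphi_n\otimes\psi_n,\ \xi_n\otimes\eta_n),\qquad
(\varphi_n\circ q,\ \xi_n),
\]
where sums and tensor products are formed at each $t\in[0,1]$. Since $\Gamma$ is countable, a function $\omega$ is deformable if and only if for every finite $F\subset\Gamma$ and $\ep>0$ there are a map $\varphi\colon\Gamma\to U(B)$ with $\varphi^{(1)}\equiv1$ and a unit vector $\xi$ such that
\[
\|\varphi(gh)-\varphi(g)\varphi(h)\|<\ep,\qquad |\langle\varphi^{(0)}(g)\xi,\xi\rangle-\omega(g)|<\ep\qquad (g,h\in F).
\]
This condition passes to pointwise limits.
\end{proof}

The next proposition shows that an amenable group is connective precisely when $\delta_e$ is deformable.

\begin{proposition}\label{prop:criterion}
Let $\Gamma$ be a countable discrete group.
\begin{itemize}
\item[(i)] If $\Gamma$ is connective, then every state of $C^*(\Gamma)$ is deformable.
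\item[(ii)] If $\Gamma$ is amenable and $\delta_e$ is deformable, then $\Gamma$ is connective.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Unitizing the cpc lift in Definition~\ref{def:connective}, we obtain ucp maps $\theta_n\colon C^*(\Gamma)\to B$ with $\theta_n^{(1)}(a)=\iota(a)1$. They induce a unital $*$-homomorphism into $B_\infty$, which is still injective because $1\notin CL(\Hs)_\infty$. Hence $\limsup_n\|\theta_n(a)\|=\|a\|$ for all $a$. For $g\in\Gamma$, let $\varphi_n(g)$ be the unitary $\theta_n(g)|\theta_n(g)|^{-1}$ if $\theta_n(g)$ is invertible, and $1$ otherwise. Since $[\theta_n(g)]$ is unitary, $\|\varphi_n(g)-\theta_n(g)\|\to0$. Also $\varphi_n^{(1)}(g)=1$, so $\{\varphi_n\}_n$ is a deformation.

Let $a\in C^*(\Gamma)$ be positive. After passing to a subsequence, we can choose $t_n\in[0,1]$ and unit vectors $\xi_n$ such that the states $\omega_n=\langle\theta_n^{(t_n)}(\cdot)\xi_n,\xi_n\rangle$ satisfy $\omega_n(a)\to\|a\|$. By weak$^*$ compactness and separability, we may also assume that $\omega_n$ converges to a state $\omega$. The deformation $t\mapsto\varphi_n^{(t_n+t(1-t_n))}$ and the vectors $\xi_n$ realize $\omega$. Thus every positive element $a$ attains its norm at some $\omega\in\D(\Gamma)$.

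By Lemma~\ref{lem:closure}, $\D(\Gamma)$ is convex and weak$^*$ closed. If a state $\sigma$ lay outside $\D(\Gamma)$, the Hahn--Banach theorem would give a self-adjoint $a$ with $\sigma(a)>\sup_{\omega\in\D(\Gamma)}\omega(a)$. After adding a scalar we may take $a\geq0$. The supremum is then $\|a\|$, which is a contradiction.

(ii) Write $\delta_e=\rho\circ\Phi$ as in \eqref{eq:state}. If $\Phi(a)=0$, then $\delta_e(a^*a)=0$, and so $a=0$ by (A). Since $\varphi_n(g)-1\in CL(\Hs)$ for all $g$ and $n$, the injective $*$-homomorphism $\Phi$ maps $I(\Gamma)$ into $CL(\Hs)_\infty$. By (A) and (B), its restriction to $I(\Gamma)$ has a cpc lift to $\prod_n CL(\Hs)$.
\end{proof}

\section{Wreath Products}

Let $G$ and $H$ be groups and let $J$ be a countable $H$-set. We write the elements of
\[
W=G\wr_J H=\Big(\bigoplus_J G\Big)\rtimes H
\]
as pairs $(f,h)$, where $f\colon J\to G$ has finite support. The product is given by $(f,h)(f',h')=(f\,(h\cdot f'),hh')$, with $(h\cdot f')(j)=f'(h^{-1}j)$. For $i\in J$, let $H_i$ be the stabilizer of $i$, let $Hi$ be its orbit, and define $\chi_i\colon W\to\{0,1\}$ by
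\[
\chi_i(f,h)=\one_{H_i}(h)\,\delta_e(f(i)).
\]

We first record how a suitable projection produces a representation of $W$.

\begin{lemma}\label{lem:corners}
Let $A$ be a unital $C^*$-algebra, let $u\colon G\to U(A)$ and $v\colon H\to U(A)$ be homomorphisms, and let $p\in A$ be a projection. Suppose that each $u_g$ commutes with $p$ and with every $v_h$, and that for some $i\in J$
\begin{equation}\label{eq:compress}
pv_hp=\one_{H_i}(h)\,p,\qquad h\in H .
\end{equation}
Then $p_{xi}=v_xpv_x^*$, $x\in H$, is a well defined family of mutually orthogonal projections indexed by $Hi$, and
\begin{equation}\label{eq:rep}
\pi(f,h)=\Big(\prod_{j\in Hi}\big(1-p_j+u_{f(j)}p_j\big)\Big)v_h
\end{equation}
defines a homomorphism $\pi\colon W\to U(A)$ with $p\,\pi(f,h)\,p=\one_{H_i}(h)\,u_{f(i)}p$.
\end{lemma}

\begin{proof}
For $k\in H_i$, condition \eqref{eq:compress} gives $(v_kp-p)^*(v_kp-p)=0$, so that $v_kp=p$. Hence $v_xpv_x^*$ depends only on $xi$. If $xi\neq yi$, then $p_{xi}p_{yi}=v_x(pv_{x^{-1}y}p)v_y^*=0$. Moreover, $v_hp_jv_h^*=p_{hj}$, and each $p_j$ commutes with every $u_g$.

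Let $d(f)$ denote the product in \eqref{eq:rep}, in which all but finitely many factors equal $1$. Each factor is a unitary representation of $\bigoplus_J G$. Different factors commute, because they differ from $1$ in orthogonal corners. Thus $d$ is a homomorphism. Since $v_hd(f)v_h^*=d(h\cdot f)$, so is $\pi$. Finally $p\,d(f)=u_{f(i)}p$, and the last assertion follows from \eqref{eq:compress}.
\end{proof}

\begin{proposition}\label{prop:chi}
If $G$ and $H$ are connective, then $\chi_i\in\D(W)$ for every $i\in J$.
\end{proposition}

\begin{proof}
The function $\one_{H_i}$ is a state of $C^*(H)$, being a diagonal coefficient of the permutation representation on $\ell^2(J)$. By Proposition~\ref{prop:criterion}(i) there are $(\varphi_n,\xi_n)$ realizing $\delta_e$ on $G$ and $(\psi_n,\eta_n)$ realizing $\one_{H_i}$ on $H$. Let $r_n$ be the projection onto $\C\eta_n$. In the algebra $A=C([0,1],L(\Hs\otimes\Hs))_\infty$ consider the elements
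\[
u_g=[\varphi_n(g)\otimes1],\qquad v_h=[1\otimes\psi_n^{(0)}(h)],\qquad p=[1\otimes r_n],
\]
the last two being represented by constant paths. The commutation hypotheses of Lemma~\ref{lem:corners} are clear, and \eqref{eq:compress} holds because
\[
r_n\psi_n^{(0)}(h)r_n=\langle\psi_n^{(0)}(h)\eta_n,\eta_n\rangle\,r_n .
\]
Let $\pi\colon W\to U(A)$ be the homomorphism given by that lemma.

To lift $\pi$, fix a linear order on $Hi$. For each $j\in Hi$ choose $x_j\in H$ with $x_ji=j$, and let $r_{n,j}$ be the projection $\psi_n^{(0)}(x_j)\,r_n\,\psi_n^{(0)}(x_j)^*$. Define
\[
\pi_n^{(t)}(f,h)=\Big(\prod_{j\in Hi,\ f(j)\neq e}\big(1\otimes(1-r_{n,j})+\varphi_n^{(t)}(f(j))\otimes r_{n,j}\big)\Big)\big(1\otimes\psi_n^{(0)}(h)\big),
\]
with the factors taken in the chosen order. This is a finite product of continuous paths of unitaries, and $[\pi_n(f,h)]=\pi(f,h)$. Therefore the maps $\pi_n$ are asymptotically multiplicative, uniformly in $t$.

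At $t=1$ we have $\pi_n^{(1)}(f,h)=1\otimes\psi_n^{(0)}(h)$. We can thus concatenate the path $\pi_n(f,h)$ with the path $t\mapsto1\otimes\psi_n^{(t)}(h)$, which ends at $1$. Both pieces are asymptotically multiplicative on $W$, so the result is a deformation of $W$ that starts at $\pi_n^{(0)}$.

The unit vector $\zeta_n=\xi_n\otimes\eta_n$ is fixed by $1\otimes r_n$. Hence the identity $p\,\pi(f,h)\,p=\one_{H_i}(h)\,u_{f(i)}p$ yields
\[
\lim_{n\to\infty}\langle\pi_n^{(0)}(f,h)\zeta_n,\zeta_n\rangle
=\one_{H_i}(h)\lim_{n\to\infty}\langle\varphi_n^{(0)}(f(i))\xi_n,\xi_n\rangle
=\chi_i(f,h).\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Thm.~3.2]{DPS}}]\label{thm:main}
For any two countable discrete amenable connective groups $G$ and $H$ and any countable $H$-set $J$, the group $G\wr_J H$ is connective.
\end{theorem}

\begin{proof}
Let $q\colon W\to H$ be the quotient map and let $F\subset J$ be finite. By Proposition~\ref{prop:criterion}(i), Proposition~\ref{prop:chi} and Lemma~\ref{lem:closure}, the function
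\[
\omega_F=(\delta_e\circ q)\prod_{i\in F}\chi_i
\]
belongs to $\D(W)$. It is the characteristic function of the set of pairs $(f,e)$ such that $f$ is trivial on $F$. As $F$ increases to $J$, the functions $\omega_F$ converge pointwise to $\delta_e$, and so $\delta_e\in\D(W)$ by Lemma~\ref{lem:closure}. The group $W$ is amenable, since amenability is preserved by direct sums and extensions. It is therefore connective by Proposition~\ref{prop:criterion}(ii).
\end{proof}

The same argument extends the conclusion to subgroups, and more generally to residual approximation.

\begin{corollary}\label{cor:residual}
Let $\Gamma$ be a countable amenable group. Suppose that for each $g\neq e$ there is a homomorphism $q_g$ from $\Gamma$ to a connective group with $q_g(g)\neq e$. Then $\Gamma$ is connective. In particular, all subgroups of the wreath products in Theorem~\ref{thm:main} are connective.
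\end{corollary}

\begin{proof}
The finite products of the deformable functions $\delta_e\circ q_g$ converge pointwise to $\delta_e$. Apply Lemma~\ref{lem:closure} and Proposition~\ref{prop:criterion}(ii).
\end{proof}

\begin{example}
For $\Z\wr\Z$ the construction can be carried out with genuine representations. Let $a$ generate the copy of $\Z$ over $0$ and let $b$ generate the acting group. Write the bilateral shift on $\ell^2(\Z)$ as $S=\exp(iT)$ with $T$ bounded and self-adjoint, and put $S_t=\exp(i(1-t)T)$. Let $r$ be the projection onto $\C\delta_0$. The two pieces of the path in Proposition~\ref{prop:chi} are
\[
a\mapsto1\otimes(1-r)+S_t\otimes r,\quad b\mapsto1\otimes S,
\qquad\text{and}\qquad
a\mapsto1,\quad b\mapsto1\otimes S_t .
\]
Every representation on this path annihilates $(a-1)(bab^{-1}-1)$, so the path is not faithful on $C^*(\Z\wr\Z)$. Faithfulness is supplied by the tensor products behind the functions $\omega_F$.
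\end{example}

\end{document}
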